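# A short proof of the integrability of the Veselov–Ye two-centre problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veselov and Ye found a two-centre problem on the sphere that is integrable in the field of a Dirac monopole of any charge. Let $x,y$ be the chords from the two centres to the particle. We show that their potential is $-k/(|x||y|)$ and that their integral reduces to $(M\cdot x)(M\cdot y)-k\cos\angle(x,y)$. Its conservation follows in a few lines of vector algebra from the fact that a chord $x$ of the unit sphere ending at $q$ satisfies $|x|^2=2\,q\cdot x$. The quantum and hyperbolic commutation relations are formal consequences.

## 1. The theorem and its known proofs

The space $e(3)^*$ has coordinates $M,q\in\mathbb R^3$ and Poisson brackets

$$
\{M_i,M_j\}=\epsilon_{ijk}M_k,\qquad \{M_i,q_j\}=\epsilon_{ijk}q_k,\qquad \{q_i,q_j\}=0. \tag{1}
$$

The functions $|q|^2$ and $M\cdot q$ are Casimirs. For $A>B>0$ and $\mu\in\mathbb R$, put

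$$
R=Bq_1^2+Aq_2^2+(A+B)q_3^2-2\sqrt{AB}\,|q|\,q_3 .
$$

On the set $R>0$ define

$$
H=\frac12|M|^2-\frac{\mu|q|}{\sqrt R},\qquad
F=AM_1^2+BM_2^2+\frac{2\sqrt{AB}}{|q|}(M\cdot q)M_3-2\mu\sqrt{AB}\,\frac{q_3}{\sqrt R}.
$$

**Theorem** (Veselov–Ye [1, Theorem 1]). *We have $\{F,H\}\equiv0$. On every symplectic leaf $|q|=1$, $M\cdot q=\nu$, the Hamiltonian $H$ defines a Liouville integrable system on the unit sphere in the field of a Dirac monopole of charge $\nu$. Its potential has two Coulomb-like singularities of charge $\mu/\sqrt{A-B}$, at the points*

$$
p_\pm=(\pm\alpha,0,\beta),\qquad \alpha=\sqrt{(A-B)/A},\quad \beta=\sqrt{B/A}.
$$

**Previous proofs.** In [1] the identity $\{F,H\}=0$ is attributed to a direct calculation, which is not displayed. A derivation is given in [2], following unpublished work of Ferapontov, Sayles and Veselov. There the Ferapontov–Fordy commutativity conditions, ten scalar differential equations, are solved in Stäckel coordinates. The present system, written in spherical elliptic coordinates, is the case $a_0=0$ of the resulting family (II). That argument also yields a classification, which we do not reprove. I know of no other proof of the theorem.

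**What is new.** The system and the theorem are due to Veselov and Ye. The contribution here is the description of $H$ and $F$ by chords, formulas (2) and (9), and the resulting proof. The bracket is evaluated without coordinates and without differentiating $R$. The monopole charge never enters that computation, and the final cancellation expresses just the fact that both centres lie on the sphere. We also prove the functional independence of $H$ and $F$, which [1] leaves implicit.

Looking for a product of angular momenta about the two centres is a classical idea. It appears in the Erikson–Hill form of the integral of Euler's problem [3]. The quadratic part of Mamaev's integral for Killing's non-magnetic problem on the sphere, quoted in [1, §1], is also such a product.

## 2. The conservation law

**Proposition.** *Let $p_+,p_-$ be any unit vectors and $k$ any constant. Put*

$$
x=q-p_+,\qquad y=q-p_-,\qquad U=-\frac{k}{|x||y|},\qquad G=(M\cdot x)(M\cdot y)+U\,x\cdot y. \tag{2}
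$$

*On the set $|q|=1$, $q\ne p_\pm$, the function $G$ is a first integral of $\frac12|M|^2+U$.*

*Proof.* Write

$$
x^*=\frac{x}{|x|^2},\qquad y^*=\frac{y}{|y|^2},\qquad n=x\times y,\qquad w=x^*-y^*.
$$

Since $\nabla U=-U(x^*+y^*)$, Hamilton's equations for the bracket (1) are

$$
\dot x=\dot y=\dot q=M\times q,\qquad \dot M=\nabla U\times q=U\,q\times(x^*+y^*). \tag{3}
$$

*The first term of $G$.* As $M\cdot\dot q=0$,

$$
\frac{d}{dt}(M\cdot x)=\dot M\cdot x=-U\,\frac{q\cdot n}{|y|^2},\qquad
\frac{d}{dt}(M\cdot y)=\dot M\cdot y=U\,\frac{q\cdot n}{|x|^2}.
$$

Hence

$$
\frac{d}{dt}\big[(M\cdot x)(M\cdot y)\big]=U\,(M\cdot w)(q\cdot n). \tag{4}
$$

*The second term of $G$.* The triple product formula gives $n\times x^*=y-(x\cdot y)x^*$ and $n\times y^*=(x\cdot y)y^*-x$. Therefore

$$
\nabla(U\,x\cdot y)=U\big[x+y-(x\cdot y)(x^*+y^*)\big]=U\,n\times w,
$$

and so

$$
\frac{d}{dt}(U\,x\cdot y)=U\,(M\times q)\cdot(n\times w)=U\big[(M\cdot n)(q\cdot w)-(M\cdot w)(q\cdot n)\big]. \tag{5}
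$$

Adding (4) and (5) gives $\dot G=U\,(M\cdot n)(q\cdot w)$. Now $|q-x|=|q|$ says that $q\cdot x^*=\frac12$, and likewise $q\cdot y^*=\frac12$. Thus $q\cdot w=0$ and $\dot G=0$. ∎

## 3. Proof of the theorem

**Commutativity.** For $\lambda>0$, the scaling $q\mapsto\lambda q$ preserves (1), $H$ and $F$. So it suffices to work on $|q|=1$. Since $|q|^2$ is a Casimir, the bracket of two functions on this set depends only on their restrictions to it.

Take $p_\pm=(\pm\alpha,0,\beta)$ and $k=2\mu/\sqrt A$ in (2), and write $\nu=M\cdot q$. We have $A\alpha^2=A-B$, $A\beta^2=B$ and $A\beta=\sqrt{AB}$. Using $|q-p_\pm|^2=2(1-\beta q_3\mp\alpha q_1)$, we get

$$
\tfrac A4|x|^2|y|^2=A(1-\beta q_3)^2-(A-B)q_1^2=R. \tag{6}
$$

Hence $U=-\mu/\sqrt R$ and $H=\frac12|M|^2+U$. In the same way,

$$
\begin{aligned}
A(M\cdot x)(M\cdot y)&=A(\nu-\beta M_3)^2-(A-B)M_1^2\\
&=A\nu^2+B|M|^2-\big(AM_1^2+BM_2^2+2\sqrt{AB}\,\nu M_3\big),
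\end{aligned} \tag{7}
$$

$$
A\,x\cdot y=A(1-2\beta q_3+\beta^2-\alpha^2)=2B-2\sqrt{AB}\,q_3. \tag{8}
$$

Adding $U$ times (8) to (7) gives

$$
F=A\nu^2+2BH-AG. \tag{9}
$$

Since $\nu$ is a Casimir, the Proposition gives $\{F,H\}=0$.

**The singularities.** By (6), $R$ is positive on the sphere except at $p_\pm$. At spherical distance $\rho$ from $p_+$ we have $|x|=2\sin(\rho/2)$ and $|y|=2\alpha+O(\rho)$. So

$$
U=-\frac{k}{2\alpha\rho}+O(1)=-\frac{\mu}{\sqrt{A-B}}\cdot\frac1\rho+O(1),
$$

and the same holds at $p_-$. This is the stated charge. (The expansion $R\approx2(A-B)\rho^2$ printed after the theorem in [1] has a superfluous factor $2$.)

**The monopole.** This is the standard interpretation of the leaves, due to Novikov and Schmelzer [4]. On the leaf, $\dot q=M\times q$ gives $M=q\times\dot q+\nu q$. This identifies the leaf with the tangent bundle of the sphere, and $H=\frac12|\dot q|^2+U+\frac12\nu^2$. By (3),

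$$
\ddot q=\dot M\times q+M\times\dot q=-\nabla_{S^2}U-|\dot q|^2q+\nu\,q\times\dot q .
$$

This is Newton's equation on the unit sphere with potential $U$ and the Lorentz force of a monopole of charge $\nu$.

**Independence.** By (9), it suffices to show that $H$ and $G$ are independent on the leaf. Fix $q$ with $q\cdot n=-2\alpha\beta q_2\neq0$. The Jacobian of $H$ and $G$ along the plane $\{M: M\cdot q=\nu\}$ is the polynomial

$$
J(M)=\det\big(q,\;M,\;(M\cdot y)\,x+(M\cdot x)\,y\big).
$$

On the line $M=\nu q+s\,q\times x$, the coefficient of $s^2$ in $J$ is $-(q\cdot n)\,|q\times x|^2\ne0$. So $J$ does not vanish identically on the plane. Hence $dH$ and $dG$ are independent on an open dense subset of the leaf, of full measure. The leaf has dimension four, so the system is Liouville integrable. ∎

## 4. Two consequences

The proof of the theorem is complete. We now deduce the other commutation relations of [1] on the sphere and in the classical hyperbolic case. Neither requires any further computation with the potential.

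### The quantum system

Let $X_jf=\{M_j,f\}$ for functions $f(q)$. For $2\nu\in\mathbb Z$, the magnetic angular momenta $\hat M_j$ act on smooth sections of the monopole line bundle over $S^2\setminus\{p_\pm\}$. We use only their standard relations

$$
[\hat M_j,\hat M_k]=i\epsilon_{jkl}\hat M_l,\qquad [\hat M_j,f]=iX_jf,\qquad \sum_j q_j\hat M_j=\sum_j\hat M_jq_j=\nu. \tag{10}
$$

Define $\hat H,\hat F$ by setting $|q|=1$ and $M\cdot q=\nu$ in $H,F$, and replacing $M_j$ by $\hat M_j$.

**Corollary 1** ([1, Theorem 2]). $[\hat F,\hat H]=0$.

*Proof.* Put $(a_1,a_2,a_3)=(A,B,0)$ and $c=2\sqrt{AB}$. On $|q|=1$ we have $F=\sum_j a_jM_j^2+c(M\cdot q)M_3+cq_3U$. The Leibniz rule gives

$$
\{F,H\}=\sum_j g_j(q)M_j,\qquad g_j=2a_jX_jU+cq_jX_3U-cX_j(q_3U).
$$

By the theorem this vanishes for all $M\in\mathbb R^3$, so every $g_j$ is zero.

Write $P\circ Q=\frac12(PQ+QP)$. By (10), $\sum_j\hat M_j^2$ commutes with each $\hat M_k$, and

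$$
[\hat M_j^2,f]=2i\,\hat M_j\circ(X_jf),\qquad \nu f=\sum_j\hat M_j\circ(q_jf).
$$

Therefore

$$
[\hat F,\hat H]=\Big[\sum_j a_j\hat M_j^2+c\nu\hat M_3,\;U\Big]-\frac c2\Big[\sum_j\hat M_j^2,\;q_3U\Big]=i\sum_j\hat M_j\circ g_j=0. \qquad ∎
$$

The general fact that the classical and quantum conditions coincide for a constant magnetic field is due to Ferapontov, Sayles and Veselov; see [2, §2]. The proof above does not rely on it.

### The hyperbolic system

For $m,r\in\mathbb R^3$ put $\langle m,r\rangle=-m_1r_1-m_2r_2+m_3r_3$ and $\|r\|^2=\langle r,r\rangle$. The substitution

$$
M=(im_1,\,im_2,\,-m_3),\qquad q=(-ir_1,\,-ir_2,\,r_3) \tag{11}
$$

turns (1) into the real Lie–Poisson bracket of $e(2,1)^*$ used in [1, §5]. For $B>A>0$ let

$$
R_h=-Br_1^2-Ar_2^2+(A+B)r_3^2-2\sqrt{AB}\,\|r\|\,r_3 .
$$

**Corollary 2** (the Poisson commutativity in [1, Theorem 3]). *Where $\|r\|^2>0$ and $R_h>0$, the following functions Poisson commute:*

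$$
H_h=\frac12(m_1^2+m_2^2-m_3^2)+\frac{\mu\|r\|}{\sqrt{R_h}},
$$

$$
F_h=Am_1^2+Bm_2^2-\frac{2\sqrt{AB}}{\|r\|}\langle m,r\rangle\, m_3+2\mu\sqrt{AB}\,\frac{r_3}{\sqrt{R_h}} .
$$

*Proof.* Read $|v|^2$ as the complex bilinear expression $v\cdot v$, and choose local branches of the square roots. The Proposition, the scaling argument and the identities (6)–(9) then hold unchanged for complex $M,q,\lambda$ and imaginary $\alpha$, since they use no positivity. So $\{F,H\}=0$ holds for $B>A>0$ and complex $M,q$, wherever $q\cdot q$ and $R$ are nonzero. Under (11),

$$
q\cdot q=\|r\|^2,\qquad M\cdot q=-\langle m,r\rangle,\qquad R=R_h,\qquad H=-H_h,\qquad F=-F_h .
$$

Hence $\{F_h,H_h\}=0$. ∎
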